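\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the triple correlation formula]{A short proof of the triple correlation formula for the Riemann zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of Conrey and Snaith for the triple correlation of the Riemann zeros, with all of its lower order terms. The sum over distinct zeros is written as one contour integral of a kernel built from divided differences of $\zeta'/\zeta$. The mean value of this kernel has no poles, so principal values, half residues and the pair correlation are not needed. For the test functions of Conrey and Snaith the formula follows from the Riemann Hypothesis alone.

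The ratios conjecture is used only for the accompanying moment formulae, and to reach test functions on the scale of the mean spacing. We also correct the error term for slowly decaying test functions.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The study of correlations between the Riemann zeros began in 1973 with Montgomery \cite{Mont}. On the Riemann Hypothesis, and for test functions of restricted Fourier support, he found that pairs of zeros scaled to unit mean spacing have the limiting density
\[
1-\Big(\frac{\sin\pi u}{\pi u}\Big)^2,
\]
as do the eigenvalues of large random unitary matrices. Hejhal \cite{Hej} treated triples in 1994, and Rudnick and Sarnak \cite{RS} treated $n$-tuples in 1996.

At finite height there are lower order terms which involve the primes. Bogomolny and Keating predicted them heuristically in \cite{BK96}, and their three-point formula is written out in \cite{BK13}. Conrey and Snaith derived these terms from the ratios conjecture of Conrey, Farmer and Zirnbauer \cite{CFZ}, for pairs in \cite{CSapp}, for triples in \cite{CS} and for $n$-tuples in \cite{CSn}. Our subject is the main theorem of \cite{CS}.

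The proof in \cite{CS} starts from the sum over all triples of zeros, repetitions included. This is a sum of eight contour integrals of moments of $\zeta'/\zeta$. The formulae for these moments have poles on the real axis, so moving the contours there produces iterated principal values and many half residues. These are collected and matched with the repeated zeros, using the pair correlation theorem of \cite{CSapp}. In \cite{CSn} the same process is organized for all $n$ by a general residue identity.

Two observations make this work unnecessary. The first is that repeated zeros can be removed inside the integrand, before any mean value is taken, by adding four divided differences to the product of three logarithmic derivatives. The mean value of the new integrand is holomorphic on each of the eight contours separately, so the contours move freely. The added terms then drop out of the signed sum of the eight integrals, for a formal reason.

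The second is that the test functions of \cite{CS} are holomorphic in a strip wide enough for the contours to start where the Dirichlet series converge absolutely. The moments are elementary there, and the ratios conjecture is not required.

Several ingredients are not new. The rectangle and the use of the functional equation are from \cite{CSapp,CS}. The residues in Lemma \ref{lem:poles} were computed in \cite{CS} and generalized in \cite{CSn}. The kernel combines the usual inclusion--exclusion for distinct indices, as in \cite{RS}, with the familiar resolvent identity. For pairs, Rodgers \cite{Rod} showed on the Riemann Hypothesis that sufficiently smooth test functions see only the diagonal terms, and that the oscillatory terms of Bogomolny and Keating may then be inserted at little cost. Our second observation is the three-point form of his. No result of these papers is used in the proof below.

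\section{The Riemann zeros}

\subsection{Results}

We assume the Riemann Hypothesis throughout, as is done in \cite{CS}. The zeros $\frac12+i\gamma$ are listed with multiplicity, and a star on a sum means that $\gamma_1,\gamma_2,\gamma_3$ are three different entries of the list. The height $T$ is large, $\epsilon>0$ is arbitrary and may change from line to line, and
\[
s=\tfrac12+it,\qquad \ell=\log\frac t{2\pi},\qquad
\Phi(\alpha)=\frac{\zeta'}{\zeta}(s+\alpha),\qquad
\Psi(\beta)=\frac{\zeta'}{\zeta}(1-s+\beta).
\]
The primes enter through
\begin{align*}
A(x)&=\prod_p\frac{(1-p^{-1-x})(1-\frac2p+p^{-1-x})}{(1-\frac1p)^2}
=\prod_p\Big(1-\frac{(1-p^{-x})^2}{(p-1)^2}\Big),\\
B(x)&=\sum_p\frac{\log^2p}{(p^{1+x}-1)^2},\qquad
Q(x,y)=-\sum_p\frac{\log^3p}{(p^{1+x}-1)(p^{1+y}-1)},\\
P(x,y)&=-A(x)\sum_p\frac{(1-p^{-x})(1-p^{-x}-p^{-y}+p^{-1-y})\log p}
{(1-p^{-1+x-y})(1-p^{-1-y})(1-\frac2p+p^{-1-x})\,p^{2-x+y}}.
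\end{align*}
(This is the form of $P$ derived in Section 2.2 of \cite{CS}. In the arXiv statement of their theorem the first factor of the denominator is misprinted.) Put
\begin{align*}
D(x)&=\Big(\frac{\zeta'}{\zeta}\Big)'(1+x)-B(x),\qquad
\omega(x)=\Big(\frac t{2\pi}\Big)^{-x}\zeta(1-x)\zeta(1+x),\\
U(x,y)&=A(x)\Big(\frac{\zeta'}{\zeta}(1+y-x)-\frac{\zeta'}{\zeta}(1+y)\Big)+P(x,y),\\
J_2(x)&=D(x)+\omega(x)A(x),\\
J_3(x,y)&=Q(x,y)+\omega(x)U(x,y)+\omega(y)U(y,x),
\end{align*}
and define
\[
I(\alpha_1,\alpha_2;\beta)=\int_0^TJ_3(\alpha_1+\beta,\alpha_2+\beta)\,dt,
\qquad I_1(\alpha;\beta)=\int_0^T\ell\,J_2(\alpha+\beta)\,dt .
\]

A \emph{test function of width $w$} is a function $f(x,y)$ which is holomorphic for $|\Im x|,|\Im y|<w$ and satisfies $|f(x,y)|\le(1+|x|^2+|y|^2)^{-1}$ there. Up to a constant factor, the test functions of \cite{CS} are those of width $2$. Let $f^*(v_1,v_2)$ be the supremum of $|f(x,y)|$ over $\Re x=v_1$, $\Re y=v_2$, and let
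\[
E_f=\int_{-T}^T\int_{-T}^T(|v_1|+|v_2|)f^*(v_1,v_2)\,dv_1\,dv_2 .
\]

\begin{theorem}\label{thm}
Assume the Riemann Hypothesis.

\textup{(a)} Uniformly for test functions $f$ of width $2$,
\begin{multline}\label{eq:main}
\sideset{}{^*}\sum_{0<\gamma_1,\gamma_2,\gamma_3<T}f(\gamma_1-\gamma_2,\gamma_1-\gamma_3)\\
=\frac1{(2\pi)^3}\int_{-T}^T\int_{-T}^Tf(v_1,v_2)R(v_1,v_2)\,dv_1\,dv_2+O\big(T^\epsilon(1+E_f)\big),
\end{multline}
where
\begin{align*}
R(v_1,v_2)={}&\int_0^T\ell^3\,dt+I(iv_1,iv_2;0)+I(0,iv_1;-iv_2)+I(0,iv_2;-iv_1)\\
&+I(-iv_1,-iv_2;0)+I(0,-iv_2;iv_1)+I(0,-iv_1;iv_2)\\
&+I_1(0;iv_2)+I_1(0;iv_1)+I_1(-iv_2;iv_1)\\
&+I_1(-iv_2;0)+I_1(-iv_1;iv_2)+I_1(-iv_1;0).
\end{align*}
The singularities of $R$ on $\mathbb R^2$ are removable, so the integral is an ordinary one and equals its principal value.

\textup{(b)} Assume also the ratios conjecture \textup{(}Conjecture \ref{conj}\textup{)}. Let the shifts have real parts $\gg1/\log T$ and at most $\frac14-1/\log T$, and imaginary parts of modulus at most $H$, where $1\le H\ll T^{1-\epsilon}$. Then
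\begin{align}
\int_0^T\Phi(\alpha_1)\Phi(\alpha_2)\Psi(\beta)\,dt&=I(\alpha_1,\alpha_2;\beta)+O\big(T^\epsilon(T^{1/2}+H)\big),\label{eq:I}\\
\int_0^T\ell\,\Phi(\alpha)\Psi(\beta)\,dt&=I_1(\alpha;\beta)+O\big(T^\epsilon(T^{1/2}+H)\big).\label{eq:I1}
\end{align}

\textup{(c)} On the same conjecture, \eqref{eq:main} holds uniformly for test functions of width $3/\log T$, with error term $O(T^\epsilon(T^{1/2}+E_f))$.
\end{theorem}

Parts (a) and (b) make up Theorem 2.1 of \cite{CS}. Part (c) covers the rescaled test functions which are used there to recover the random matrix limit. Three points about the error terms should be noted.

First, $I$ and $I_1$ are evaluated in \cite{CS} only up to $O(T^{1/2+\epsilon})$. Here they are the explicit main terms, so part (a) is sharper.

Secondly, the term $E_f$ does not appear in \cite{CS}. It is $O(\log T)$ if $f\ll(1+|x|+|y|)^{-3}$ or if $f\ll(1+|x|^2)^{-1}(1+|y|^2)^{-1}$, and the error in (a) is then $O(T^\epsilon)$. It cannot be omitted in general. In Section \ref{sec:decay} we show that for some $f$ of width $2$ the error is not even $o(T\log^3T)$.

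Thirdly, we use a weaker form of the ratios conjecture than \cite{CS}, where there is no term $H$ and the weight $\ell$ may be inserted in the integrals. With that stronger hypothesis our proof gives (b) without the term $H$.

\subsection{Moments of the logarithmic derivative}

We use the following standard facts (see \cite[Chapters 10, 12 and 13]{MV}). Each unit interval at height $O(T)$ contains $O(\log T)$ ordinates $\gamma$. If $-\frac34\le\Re z\le3$ and $|z|\ll T$, then
\begin{gather}
\frac{\zeta'}{\zeta}(z)\ll\frac{\log T}d,\qquad
\Big(\frac{\zeta'}{\zeta}\Big)'(z)\ll\frac{\log T}{d^2},\label{eq:logder}\\
\zeta(z)\ll T^\epsilon(1+|z|)^{\max(0,\frac12-\Re z)}\qquad(|z-1|\gg1/\log T),\label{eq:lind}\\
\frac{\zeta'}{\zeta}(z)+\frac{\zeta'}{\zeta}(1-z)=-\log\frac{\Im z}{2\pi}+O\Big(\frac1{\Im z}\Big)\qquad(\Im z\ge1).\label{eq:fe}
\end{gather}
Here $d\le1$ is a lower bound for the distance from $z$ to the zeros and the pole of $\zeta$.

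In the region
\[
\Omega=\{(x,y):\ \Re x,\Re y>-\tfrac14,\ |\Re(x-y)|<\tfrac14\}
\]
the functions $A,B,P,Q$ are holomorphic and bounded, by absolute convergence. (In $P$ the factor $1-\frac2p+p^{-1-x}$ cancels against $A(x)$.) The function $J_3$ has no pole along $x=y\ne0$, since it is symmetric and such a pole would be simple.

Call a point of $\mathbb C^3$ \emph{separated} if its coordinates are $\gg1/\log T$ apart. Suppose that $(x,y)\in\Omega$, that $x,y\ll T$, and that $(0,x,y)$ is separated. Then $D(x)$ and $U(x,y)$, which do not depend on $t$, are $O(T^\epsilon)$ by \eqref{eq:logder}. If also $\Re x\ge-O(1/\log T)$, then for fixed $k\ge0$
\begin{align}
\omega(x)&\ll T^\epsilon(1+t^{-1/2})&&(\Re x\le\tfrac12,\ 0<t\le T),\label{eq:om1}\\
\int_1^T\ell^k\omega(x)\,dt&\ll T^\epsilon(1+T^{1-\Re x})&&(\Re x\le\tfrac32+O(1/\log T)).\label{eq:om2}
\end{align}
Both bounds follow from \eqref{eq:lind}. In the second, $\zeta(1-x)$ loses at most a factor $1+|x|$, and integrating $\ell^kt^{-x}$ by parts regains it.

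We now state the ratios conjecture \cite{CFZ} for three zeta functions over three. A reader who wants only part (a) may go directly to Proposition \ref{prop}. With $\mu_1,\mu_2,\nu$ as parameters, let
\[
Y=\prod_{j=1}^2\frac{\zeta(1+\alpha_j+\beta)\zeta(1+\mu_j+\nu)}{\zeta(1+\alpha_j+\nu)\zeta(1+\mu_j+\beta)},
\qquad G(\alpha_1,\alpha_2,\beta)=Y\prod_p\frac{G_p}{Y_p},
\]
where $Y_p$ is the Euler factor of $Y$ and
\[
G_p=1+(1-p^{\beta-\nu})(h_p-1),\qquad
h_p=\prod_{j=1}^2\frac{1-p^{-1-\mu_j-\beta}}{1-p^{-1-\alpha_j-\beta}}.
\]
Multiplying out shows that $\prod_pG_p/Y_p$ is the product called $A_\zeta$ in \cite{CS}. Its factors are $1+O(p^{-5/4})$ in the range below.

\begin{conjecture}\label{conj}
Let $|\Re\alpha_j|,|\Re\beta|<\frac14$ and $1/\log T\ll\Re\mu_j,\Re\nu<\frac14$. Let all imaginary parts have modulus at most $H$, where $1\le H\ll T^{1-\epsilon}$. Then, uniformly,
\begin{multline*}
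\int_0^T\frac{\zeta(s+\alpha_1)\zeta(s+\alpha_2)\zeta(1-s+\beta)}{\zeta(s+\mu_1)\zeta(s+\mu_2)\zeta(1-s+\nu)}\,dt\\
=\int_0^T\Big(G(\alpha_1,\alpha_2,\beta)+e^{-\ell(\alpha_1+\beta)}G(-\beta,\alpha_2,-\alpha_1)\\
+e^{-\ell(\alpha_2+\beta)}G(\alpha_1,-\beta,-\alpha_2)\Big)dt+O\big(T^\epsilon(T^{1/2}+H)\big).
\end{multline*}
\end{conjecture}

\begin{proof}[Proof of Theorem \ref{thm}\textup{(b)}]
As in \cite{CS}, we apply $\partial_{\alpha_1}\partial_{\alpha_2}\partial_\beta$ and then put $\mu_j=\alpha_j$, $\nu=\beta$. For shifts of positive real part both integrals are holomorphic, the simple pole at $\alpha_1=\alpha_2$ again being excluded by symmetry. So Cauchy's estimate on circles of radius $\asymp1/\log T$ preserves the error term. By continuity we may suppose that $\alpha_1\ne\alpha_2$. Write $x=\alpha_1+\beta$ and $y=\alpha_2+\beta$.

The first term is the absolutely convergent product $\prod_pG_p$. At $\beta=\nu$ every factor is $1$, so its $\beta$-derivative there is $\sum_p(1-h_p)\log p$. At $\alpha_j=\mu_j$ the $j$th factor of $h_p$ has value $1$ and $\alpha_j$-derivative $-\log p/(p^{1+\alpha_j+\beta}-1)$. Hence this term gives $Q(x,y)$.

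The second term has the factors $1/\zeta(1+\mu_1-\alpha_1)$ and $1/\zeta(1+\nu-\beta)$. Each vanishes with derivative $-1$, so $\partial_{\alpha_1}\partial_\beta$ simply deletes them. Put $y'=\mu_2+\beta$ and $(q,a,b,c)=(p^{-1},p^{-x},p^{-y},p^{-y'})$. For this term
\[
h_p=\frac{a(1-q)(a-qc)}{(a-q)(a-qb)},\qquad G_p=a+(1-a)h_p,\qquad
Y_p=h_p\frac{(1-q)(1-qb)}{(1-qa)(1-qc)},
\]
so what remains is
\[
\omega(x)\frac{\zeta(1+y-x)\zeta(1+y')}{\zeta(1+y)\zeta(1+y'-x)}
\prod_p\frac{(1-qa)(1-qc)}{(1-q)^2(1-qb)}\Big((1-a)(1-q)+(a-q)\frac{a-qb}{a-qc}\Big).
\]
At $b=c$ the large bracket is $1-2q+qa$, so the product is $A(x)$. The logarithmic $b$-derivative of its $p$th factor there is
\[
\frac q{1-qb}-\frac{q(a-q)}{(a-qb)(1-2q+qa)}
=\frac{q^2(1-a)(1-a-b+qb)}{(1-qb)(a-qb)(1-2q+qa)}.
\]
Since $\partial_y=-b\log p\;\partial_b$, the $y$-derivative of the product is $P(x,y)$. Thus the second term gives $\omega(x)U(x,y)$. By symmetry the third gives $\omega(y)U(y,x)$, and \eqref{eq:I} follows.

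Now omit $\partial_{\alpha_2}$ from this calculation. The first term gives
\begin{equation}\label{eq:D}
\sum_p\frac{\log^2p}{p^{1+x}-1}=D(x),
\end{equation}
and the second gives $\omega(x)A(x)$. The third vanishes because of its factor $1/\zeta(1+\mu_2-\alpha_2)$. Applying the conjecture at height $u$, we find
\begin{equation}\label{eq:I0}
\mathcal E(u):=\int_0^u\big(\Phi(\alpha_1)\Psi(\beta)-J_2(x)\big)dt\ll T^\epsilon(T^{1/2}+H)
\end{equation}
for $T^\epsilon(T^{1/2}+H)\le u\le T$. By \eqref{eq:logder} and \eqref{eq:om1} we also have $\mathcal E(u)\ll T^\epsilon(u+u^{1/2})$, so \eqref{eq:I0} holds for smaller $u$ too. The error in \eqref{eq:I1} is $\mathcal E(T)\log\frac T{2\pi}-\int_0^T\mathcal E(u)\,du/u$, and these two bounds complete the proof.
\end{proof}

From now on we prove (a) and (c) together. We put
\[
(\delta,\Delta)=(\tfrac34,\,1)\quad\text{in case (a)},\qquad
(\delta,\Delta)=(1/\log T,\,T^{1/2})\quad\text{in case (c)}.
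\]
Given $1\le H\ll T$, we write $X\approx X'$ to mean $\int_1^T(X-X')\,dt\ll T^\epsilon(\Delta+H)$.

\begin{proposition}\label{prop}
Let the shifts have modulus at most $H$ and real part within $1/(2\log T)$ of $\delta$. Put $x=\alpha_1+\beta$ and $y=\alpha_2+\beta$. Then, for fixed $k$ and $n$,
\begin{align*}
\ell^k\,\Phi(\alpha_1)\cdots\Phi(\alpha_n)&\approx0&&(k\ge0,\ n\ge1),\\
\ell^k\,\Phi(\alpha_1)\Psi(\beta)&\approx\ell^kJ_2(x)&&(k=0,1),\\
\Phi(\alpha_1)\Phi(\alpha_2)\Psi(\beta)&\approx J_3(x,y)&&(|\alpha_1-\alpha_2|\gg1/\log T).
\end{align*}
The same holds with $\Phi$ and $\Psi$ interchanged.
\end{proposition}

\begin{proof}
For the first formula with $k=0$, use \eqref{eq:logder} to discard $t<2H$ and to move the rest of the path to $\Re s=2$. The integrand is then an absolutely convergent Dirichlet series without constant term, so its integral is bounded. This holds for every upper limit up to $T$, and partial integration inserts $\ell^k$.

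In case (c) the other two formulae are \eqref{eq:I}, \eqref{eq:I1} and \eqref{eq:I0}. Indeed, by \eqref{eq:logder} and \eqref{eq:om1} the range $0<t<1$ is negligible, and the formulae are trivial if $H>T^{1-\epsilon}$.

In case (a), expand the product of the factors $\Phi$ as $\sum a_mm^{-it}$, and expand $\Psi$ as $\sum b_nn^{it}$. Then $a_m\ll m^{-6/5}$ and $b_n\ll n^{-6/5}$, so the terms with $m\ne n$ contribute
\[
\ll\log T\sum_{m\ne n}\frac{(mn)^{-6/5}}{|\log(m/n)|}\ll\log T
\]
to the integral. With one factor $\Phi$, the terms with $m=n$ sum to \eqref{eq:D}. With two they sum to
\[
-\sum_p\log^3p\sum_{j_1,j_2\ge1}p^{-j_1(1+x)-j_2(1+y)}=Q(x,y).
\]
The remaining terms of $J_2$ and $J_3$ contain $\omega$. They are $\approx0$ by \eqref{eq:om2}, since $\Re x$ and $\Re y$ are $\frac32+O(1/\log T)$.

Finally, complex conjugation interchanges $\Phi$ and $\Psi$.
\end{proof}

\subsection{Distinct triples as a contour integral}

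Let $F(z)=\frac{\zeta'}{\zeta}(\frac12+z)$ and $F_j=F(z_j)$. The divided differences
\[
F[z_1,z_2]=\frac{F_1-F_2}{z_1-z_2},\qquad
F[z_1,z_2,z_3]=\sum_{j=1}^3\frac{F_j}{\prod_{k\ne j}(z_j-z_k)}
\]
are holomorphic, even where variables coincide, as long as no $z_j$ is a pole of $F$. So is the symmetric kernel
\begin{equation}\label{eq:W}
W(z)=F_1F_2F_3+F_1F[z_2,z_3]+F_2F[z_1,z_3]+F_3F[z_1,z_2]+2F[z_1,z_2,z_3].
\end{equation}
Choose $T'\in[T,T+1]$ at distance $\gg1/\log T$ from every ordinate. Let $\mathcal C$ be the positively oriented rectangle with corners $\pm\delta+i$ and $\pm\delta+iT'$.

\begin{lemma}\label{lem:contour}
If $g(z_1,z_2,z_3)$ is holomorphic when each $z_j$ is on or inside $\mathcal C$, then
\[
\sideset{}{^*}\sum_{0<\gamma_1,\gamma_2,\gamma_3<T'}g(i\gamma_1,i\gamma_2,i\gamma_3)
=\frac1{(2\pi i)^3}\oint_{\mathcal C}\oint_{\mathcal C}\oint_{\mathcal C}g(z)W(z)\,dz_1\,dz_2\,dz_3 .
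\]
\end{lemma}

\begin{proof}
Write $F=\Pi+h$, where $\Pi(z)=\sum_{0<\gamma<T'}(z-i\gamma)^{-1}$ and $h$ is holomorphic on and inside $\mathcal C$. Expand \eqref{eq:W}. Each variable occurs in just one factor of each term. So a term containing $h$ is holomorphic inside $\mathcal C$ in some variable, and it integrates to zero. We may therefore replace $F$ by $\Pi$. Now
\[
\Pi[z_1,z_2]=-\sum_\gamma\prod_{j=1}^2\frac1{z_j-i\gamma},\qquad
\Pi[z_1,z_2,z_3]=\sum_\gamma\prod_{j=1}^3\frac1{z_j-i\gamma}.
\]
Thus $W$ becomes the sum of $\prod_j(z_j-i\gamma_j)^{-1}$ over all triples, minus the three sums in which two given entries coincide, plus twice the sum in which all three coincide. By inclusion--exclusion this is the sum over distinct triples. The lemma follows from Cauchy's formula.
\end{proof}

The denominators in \eqref{eq:W} never affect an estimate, for the following reason.

\begin{lemma}\label{lem:max}
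Fix $c>0$. A function holomorphic in the polydisc of radius $c/\log T$ about $z\in\mathbb C^3$ is bounded at $z$ by its supremum over the separated points of the polydisc.
\end{lemma}

\begin{proof}
Two coordinates of $z+\lambda(-1,0,1)$ agree for at most three values of $\lambda$. Some circle $|\lambda|=r<c/\log T$ stays at distance $c/(8\log T)$ from all three. Apply the maximum principle in $\lambda$.
\end{proof}

In particular, \eqref{eq:logder} gives
\begin{equation}\label{eq:Wbound}
W(z)\ll T^\epsilon
\end{equation}
whenever each $z_j$ is $O(T)$ and lies on $\mathcal C$ or on one of the lines $\Re z_j=\pm\delta$.

\subsection{Cancellation of the poles}

We next average $W(z+it)$ over $t$, where $it$ is added to each coordinate. Fix signs $\sigma=(\sigma_1,\sigma_2,\sigma_3)\in\{\pm1\}^3$. Let $z$ be separated, with $|z_j|\le H$ and with $\Re z_j$ within $1/(2\log T)$ of $\sigma_j\delta$. By \eqref{eq:fe},
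\[
F(z_j+it)=\begin{cases}\Phi(z_j)&\text{if }\sigma_j=+1,\\ -\ell-\Psi(-z_j)+r_j(t)&\text{if }\sigma_j=-1.\end{cases}
\]
Here $r_j(t)\ll H/t$ for $t\ge2H$, and $r_j(t)\ll T^\epsilon$ for all $1\le t\le T$. Hence $\int_1^T|r_j|\,dt\ll HT^\epsilon$, and $r_j$ may be ignored. For each non-empty $S\subseteq\{1,2,3\}$, Proposition \ref{prop} now gives $\prod_{j\in S}F(z_j+it)\approx m_S^\sigma$, where
\[
\begin{array}{c|c}
\text{signs on }S&m_S^\sigma\\ \hline
(+),\ (++),\ (+++)&0\\
(-),\ (--),\ (---)&(-\ell)^{|S|}\\
(+-)&-J_2(x)\\
(++-)&-J_3(x,y)\\
(--+)&J_3(x,y)+\ell J_2(x)+\ell J_2(y).
\end{array}
\]
The signs may come in any order. The arguments $x$ and $y$ are the differences $z_j-z_k$ with $j,k\in S$, $\sigma_j=+1$ and $\sigma_k=-1$.

Writing out \eqref{eq:W} gives $W=\sum_Sc_S\prod_{j\in S}F_j$, with $c_{\{1,2,3\}}=1$. Each $c_S$ is a rational function of the differences $z_j-z_k$, and is $O(\log^2T)$ at separated points. Therefore
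\begin{equation}\label{eq:mean}
W(z+it)\approx M_\sigma(z):=\sum_Sc_S\,m_S^\sigma .
\end{equation}
From here on we regard $M_\sigma$ as a meromorphic function of the differences.

If $j\notin S$, then $m_S^\sigma$ does not depend on $\sigma_j$. So only $S=\{1,2,3\}$ survives in the signed sum over $\sigma$, and the table gives
\begin{multline}\label{eq:signed}
\sum_\sigma\sigma_1\sigma_2\sigma_3M_\sigma(z)=\ell^3+\ell\sum_{j\ne k}J_2(z_j-z_k)\\
+\sum_{k=1}^3\big(J_3(z_j-z_k,z_{j'}-z_k)+J_3(z_k-z_j,z_k-z_{j'})\big),
\end{multline}
where $\{j,j',k\}=\{1,2,3\}$ in the last sum. At the point $z(v):=(0,-iv_1,-iv_2)$, the integral of the right side over $0<t<T$ is, term by term, $R(v_1,v_2)$.

Although the added terms cancel in this sum, they remove the poles from each summand.

\begin{lemma}\label{lem:poles}
We have $M_{+++}=0$ and $M_{---}=-\ell^3$. For mixed signs, $M_\sigma$ is a holomorphic function of $(x,y)$ throughout $\Omega$.
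\end{lemma}

\begin{proof}
The first statement holds because divided differences of a constant vanish. For the second, put
\[
K_2(x)=J_2(x)-\frac\ell x,\qquad
K_3(x,y)=J_3(x,y)-\frac{J_2(x)}y-\frac{J_2(y)}x+\frac\ell{xy},
\]
so that $J_2[x,y]=K_2[x,y]-\ell/(xy)$. By symmetry we may suppose that $\sigma_1=\sigma_2=-\sigma_3$, with $x=\sigma_1(z_1-z_3)$ and $y=\sigma_1(z_2-z_3)$. Taking the five terms of \eqref{eq:W} in order, we find
\begin{align*}
M_{++-}&=-J_3(x,y)+\frac{J_2(x)}y+\frac{J_2(y)}x-J_2[x,y]-\frac{2\ell}{xy}\\
&=-K_3(x,y)-K_2[x,y],\\
M_{--+}&=\big(J_3(x,y)+\ell J_2(x)+\ell J_2(y)\big)-\frac{J_2(x)+\ell^2}y-\frac{J_2(y)+\ell^2}x+J_2[x,y]+\frac{2\ell}{xy}\\
&=K_3(x,y)+K_2[x,y]+\ell K_2(x)+\ell K_2(y).
\end{align*}
It remains to show that $K_2$ and $K_3$ are holomorphic. Their only possible poles lie on $x=0$ and $y=0$.

As $x\to0$ we have
\[
A(x)=1+O(x^2),\qquad D(x)=\frac1{x^2}+O(1),\qquad \omega(x)=-\frac1{x^2}+\frac\ell x+O(1),
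\]
so $K_2$ is holomorphic. For fixed $y\ne0$, the definition of $P$ and the expansion $1-p^{-x}=x\log p+\cdots$ give $P(x,y)=xB(y)+O(x^2)$. Hence
\[
U(x,y)=-xD(y)+O(x^2),\qquad U(y,x)=\frac{A(y)}x+O(1),
\]
and so $J_3(x,y)=J_2(y)/x+O(1)$. It follows that
\[
K_3(x,y)=J_3(x,y)-\frac{J_2(y)}x-\frac{K_2(x)}y
\]
is regular on $x=0$, $y\ne0$. By symmetry it is regular on $y=0$, $x\ne0$. Only the origin is left, and by Hartogs' theorem an isolated singularity in two variables is removable.
\end{proof}

Let $N_\sigma=\int_1^TM_\sigma\,dt$. Since $W$ and $M_\sigma$ are holomorphic, Lemma \ref{lem:max} shows that \eqref{eq:mean} holds at every $z$ with $\Re z_j=\sigma_j\delta$ and $|z_j|\le H$, separated or not. In the same way \eqref{eq:om2} and \eqref{eq:om1} give, for $z_j\ll T$,
\begin{align}
N_\sigma(z)&\ll T^{1+\epsilon}&&(\Re z_j=\sigma_j\theta,\ 0\le\theta\le\delta),\label{eq:N}\\
M_\sigma(z)&\ll T^\epsilon(1+|\ell|^3)\,t^{-1/2}&&(\Re z_j\ll1/\log T,\ 0<t<1).\label{eq:small}
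\end{align}
With \eqref{eq:signed}, this shows that the singularities of $R$ are removable and that $R\ll T^{1+\epsilon}$ on $[-T,T]^2$.

\subsection{Moving the contours to the real axis}

\begin{proof}[Proof of Theorem \ref{thm}\textup{(a)} and \textup{(c)}]
Apply Lemma \ref{lem:contour} to
\[
g(z)=f\big(-i(z_1-z_2),-i(z_1-z_3)\big).
\]
This is allowed because $2\delta$ is less than the width of $f$. Since $g(z)\ll(1+\max|z_j-z_k|)^{-2}$, replacing $T$ by $T'$ changes the sum over zeros by $O(\log^4T)$. By the same bound and \eqref{eq:Wbound}, the part of the integral with some variable on a horizontal side is $O(T^\epsilon)$.

On the vertical sides write $z=\delta\sigma+z(v)+it$, so that the three heights are $t$, $t-v_1$ and $t-v_2$. The orientations contribute the sign $\sigma_1\sigma_2\sigma_3$. The point $v$ lies in the square $[-T,T]^2$. For given $v$, the range of $t$ differs from $[1,T]$ by a set of measure $O(H)$, where $H=1+|v_1|+|v_2|$. As $g$ does not depend on $t$, \eqref{eq:Wbound} and \eqref{eq:mean} show that the sum in \eqref{eq:main} is
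\begin{equation}\label{eq:off}
\frac1{(2\pi)^3}\sum_\sigma\sigma_1\sigma_2\sigma_3\int_{[-T,T]^2}(gN_\sigma)\big(\delta\sigma+z(v)\big)\,dv,
\end{equation}
with an error
\[
\ll T^\epsilon+T^\epsilon\int_{[-T,T]^2}f^*(v)(\Delta+H)\,dv\ll T^{2\epsilon}(\Delta+E_f).
\]

We claim that $\delta$ may be replaced by $0$ in \eqref{eq:off}. The integrand depends only on differences, so it equals $\varphi(v-i\delta\mathbf e)$, where
\[
\varphi(v)=f(v)N_\sigma(z(v)),\qquad \mathbf e=(\sigma_1-\sigma_2,\ \sigma_1-\sigma_3).
\]
If $\mathbf e=0$ there is nothing to prove. Otherwise, at $v-i\theta\mathbf e$ with $0\le\theta\le\delta$ we have $\Re x=\Re y=2\theta$, so $\varphi$ is holomorphic there by Lemma \ref{lem:poles}. Cut the square into chords parallel to $\mathbf e$, and apply Cauchy's theorem to each chord. The two end segments lie over the boundary of the square, where $\varphi\ll T^{-2}\,T^{1+\epsilon}$ by \eqref{eq:N}. The chords fill a band of width $O(T)$, so the total error is $O(T^\epsilon)$. This proves the claim.

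By \eqref{eq:small}, extending the $t$-integral in $N_\sigma$ to $(0,T)$ costs another $O(T^\epsilon)$. Then \eqref{eq:signed} turns \eqref{eq:off} into the main term of \eqref{eq:main}.
\end{proof}

\subsection{Slowly decaying test functions}\label{sec:decay}

This section is not part of the proof. It shows that the term $E_f$ is needed. Let $\tau(x,y)=(-x,y-x)$, the map which corresponds to exchanging $\gamma_1$ and $\gamma_2$, and take
\[
f(x,y)=\frac1{25+x^2+y^2},\qquad \tilde f(x,y)=f(\tau(x,y))=\frac1{25+x^2+(y-x)^2}.
\]
Both are constant multiples of test functions of width $2$, and they give the same sum over zeros.

We compare their main terms. The map $\tau$ preserves area and the hexagon $|v_1|,|v_2|,|v_1-v_2|\le T$, and by \eqref{eq:signed} it preserves $R$. So $(f-\tilde f)R$ integrates to zero over the hexagon. The rest of the square consists of two triangles on which $|v_1-v_2|>T$. There $0<f-\tilde f\ll T^{-2}$, and by scaling the integral of $f-\tilde f$ over them tends to a positive constant.

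If $|v_1|,|v_2|\ge T^{1/2}$ in these triangles, then the terms of $R$ containing $\omega$ are $O(T^{1/2+\epsilon})$, by integration in $t$. Also $Q\ll1$, and $D\ll\log T$ by \eqref{eq:logder}. Hence $R=T\log^3T+O(T\log^2T)$ at such points. The remaining points have area $O(T^{3/2})$ and contribute $O(T^{1/2+\epsilon})$.

The main terms for $f$ and $\tilde f$ therefore differ by $\gg T\log^3T$. For at least one of the two functions the error in \eqref{eq:main} is not $o(T\log^3T)$. Both have $E_f\asymp T$, so Theorem \ref{thm}(a) is sharp here apart from the factor $T^\epsilon$.

\end{document}
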